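# An ergodic theorem for the Kaczmarz algorithm, and Fourier series for every singular measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kaczmarz algorithm in Hilbert space converges in norm, almost surely, along every random sequence of unit vectors whose Gram matrix is stationary in law. No independence, mixing or spectral assumption is needed. We determine exactly when the limit is the unknown vector, extending the dichotomy of Kwapień and Mycielski. In particular, every strictly stationary sequence is almost surely effective in its span.

As an application, every singular probability measure on $\mathbb T^d$ admits norm-convergent Fourier series with a Parseval identity. This was known for $d=1$ and for slice-singular measures. The convergence theorem also covers stationary products of orthogonal projections whose codimension has finite mean. For every codimension law with infinite mean we construct a counterexample.

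## 1. Introduction

Let $H$ be a separable real or complex Hilbert space, and write $e\otimes e$ for the operator $x\mapsto\langle x,e\rangle e$. Given unit vectors $(e_n)_{n\ge0}$, the Kaczmarz algorithm approximates $x\in H$ by
$$x_{-1}=0,\qquad x_n=x_{n-1}+\langle x-x_{n-1},e_n\rangle e_n .$$
Put $P_n=I-e_n\otimes e_n$, $g_0=e_0$ and $g_n=P_0\cdots P_{n-1}e_n$. Then $x-x_n=P_n\cdots P_0x$, and
$$x_n=\sum_{k=0}^n\langle x,g_k\rangle e_k,\qquad \|x-x_n\|^2=\|x\|^2-\sum_{k=0}^n|\langle x,g_k\rangle|^2. \tag{1}$$
The sequence $(e_n)$ is *effective* in a subspace if $x_n\to x$ for all $x$ in that subspace. By (1), it is effective in $H$ exactly when $(g_n)$ is a Parseval frame. The basic problem is to decide which sequences are effective.

### Earlier results

Haller and Szwarc [HS] showed that a linearly dense sequence is effective if and only if a triangular matrix derived from its Gram matrix is a partial isometry. Szwarc [Sz] showed that every Parseval frame with $\|g_0\|=1$ comes from an effective sequence.

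The main concrete classes are due to Kwapień and Mycielski [KM], who treated independent identically distributed vectors and nonrandom stationary sequences. For the latter they proved a dichotomy: a linearly dense sequence with $\langle e_m,e_n\rangle=\int_{\mathbb T}e^{2\pi i(m-n)t}\,d\mu(t)$ is effective if and only if $\mu$ is Lebesgue measure or is singular. See [BHJ] for recent work on this class. In finite dimensions, ergodic inputs are classical in adaptive filtering [BA].

Herr and Weber [HW] used the dichotomy to expand every $f\in L^2(\mu)$ in a Fourier series when $\mu$ is singular on $\mathbb T=\mathbb R/\mathbb Z$; see also Poltoratski [Po]. In higher dimensions, Herr, Jorgensen and Weber [HJW] and Berner, Herr, Jorgensen and Weber [BHJW] obtained iterated Fourier series for *slice-singular* measures. That hypothesis requires successive marginal and conditional measures to be singular. It excludes, for example, arc length on a circle in $\mathbb T^2$.

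Products of finitely many orthogonal projections converge strongly if the order is periodic (Halperin [Ha]) or if each projection recurs with bounded gaps (Sakai [Sa]). In an arbitrary order they may diverge [Pa, KMü]. For countably many projections recurring with bounded gaps, Eskandari and Moslehian [EM] proved weak convergence.

### New results

Let $(B_n)_{n\in\mathbb Z}$ be a random sequence of positive trace-class operators on $H$. Call it **stationary up to isometry** if
$$\mathbb E\,F\big((B_{n+1})_n\big)=\mathbb E\,F\big((B_n)_n\big)$$
for every Borel function $F\ge0$ that is unchanged when all the $B_n$ are conjugated by the same unitary. This includes strictly stationary sequences, meaning those with a shift-invariant law. It also includes nonrandom orbits $B_n=U^nB_0U^{-n}$ of a unitary $U$.

For $m\le n$ put
$$T_{m,n}=(I-B_n)\cdots(I-B_{m+1}),\qquad S_{m,n}=B_{m+1}+\dots+B_n,$$
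with $T_{m,m}=I$. Define the random linear subspace
$$\mathcal D=\Big\{x\in H:\ \sum_{n\in\mathbb Z}\langle B_nx,x\rangle<\infty\Big\}.$$

**Theorem 1.** *Let $(B_n)$ be stationary up to isometry. Suppose that $0\le B_n\le\beta I$ for a constant $\beta<2$, and that $\mathbb E\operatorname{tr}B_0<\infty$. Then almost surely, for all $m\in\mathbb Z$ and all $x\in H$, the limit $\lim_{n\to\infty}T_{m,n}x$ exists in norm and belongs to $\overline{\mathcal D}$.*

The Kaczmarz algorithm is the case $B_n=e_n\otimes e_n$. The theorem also covers relaxed and block versions, and the noiseless least-mean-squares algorithm.

**Corollary 2.** *Let $(B_n)_{n\ge1}$ be strictly stationary, with $0\le B_n\le\beta I$, $\beta<2$, and $\mathbb E\operatorname{tr}B_1<\infty$. Then almost surely $T_{0,n}$ converges strongly to the orthogonal projection onto $\bigcap_{n\ge1}\ker B_n$. In particular, every strictly stationary sequence of unit vectors is almost surely effective in its closed span.*

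Next we classify effective sequences. Call $e_m$ **terminal** if $e_m\perp e_n$ for all $n>m$. Put
$$H_m=\overline{\operatorname{span}}\{e_n:n\ge m\},\qquad \mathcal D_+=\Big\{x\in H_0:\ \sum_{n\ge0}|\langle x,e_n\rangle|^2<\infty\Big\}.$$

**Theorem 3.** *Let $(e_n)_{n\ge0}$ be random unit vectors such that the matrices $(\langle e_m,e_n\rangle)_{m,n\ge0}$ and $(\langle e_{m+1},e_{n+1}\rangle)_{m,n\ge0}$ have the same law.*

*(a) Almost surely, the Kaczmarz iterates converge in norm for every $x\in H$.*

*(b) The sequence is almost surely effective in $H_0$ if and only if, almost surely, $\mathcal D_+$ lies in the closed span of the terminal vectors.*

If $\langle e_0,e_1\rangle\ne0$ almost surely, the condition in (b) says that $\sum_n|\langle x,e_n\rangle|^2=\infty$ for every nonzero $x\in H_0$. For a nonrandom Gram matrix, either all vectors are terminal or none is. These two cases give the dichotomy of [KM].

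For Fourier series we use a randomly shifted Morton (digit-interleaving) order on $\mathbb Z^d$. Let $\omega=\sum_{i\ge0}\omega_i2^i$ be a 2-adic integer whose digits are independent fair bits. For $n\in\mathbb Z$, define the coordinates of $\lambda_n=\lambda_n(\omega)$ by
$$\lambda_n^{(r)}=\sum_{i\ge0}\big((\omega+n)_{di+r}-\omega_{di+r}\big)2^i,\qquad r=0,\dots,d-1. \tag{2}$$
Almost surely these sums are finite and $n\mapsto\lambda_n$ is a bijection $\mathbb Z\to\mathbb Z^d$ (Section 5). For $d=1$ we have $\lambda_n=n$.

**Theorem 4.** *Let $\mu$ be any Borel probability measure on $\mathbb T^d$, with singular part $\mu_s$. Let $e_n(t)=e^{2\pi i\lambda_n\cdot t}\in L^2(\mu)$. For almost every $\omega$ and every $f\in L^2(\mu)$, the series $\sum_{n\ge0}\langle f,g_n\rangle e_n$ converges in $L^2(\mu)$, and its sum equals $f$ almost everywhere with respect to $\mu_s$.*

*In particular, if $\mu$ is singular, then for almost every $\omega$,*
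$$f=\sum_{n=0}^\infty\langle f,g_n\rangle\, e^{2\pi i\lambda_n\cdot t},\qquad \|f\|^2=\sum_{n=0}^\infty|\langle f,g_n\rangle|^2\qquad\text{for all } f\in L^2(\mu). \tag{3}$$
*Conversely, if (3) holds for almost every $\omega$, then $\mu$ is singular.*

The expansion (3) is a single series with distinct frequencies. The random frequencies do not depend on $\mu$, but the exceptional set of $\omega$ may. We do not know whether one fixed sequence of distinct frequencies works for all singular measures when $d\ge2$. The frequency set $\mathbb N^d$ used in [BHJW] cannot work in general, since its exponentials are not complete for $dt\times\delta_0$ on $\mathbb T^2$.

The next result shows that the integrability hypothesis is exact, and that stationarity cannot be replaced by recurrence.

**Theorem 5.** *(a) Let $\rho$ be any probability law on $\{0,1,2,\dots\}$ with infinite mean. There is an ergodic strictly stationary sequence of orthogonal projections $B_n$ such that $\operatorname{rank}B_n$ has law $\rho$ and, almost surely, $T_{0,n}$ does not converge strongly.*

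*(b) There is a linearly dense sequence of unit vectors, each of which occurs exactly along an infinite arithmetic progression, such that the Kaczmarz algorithm diverges in norm for some $x$.*

Thus a law for the codimension forces convergence of all stationary products of projections if and only if its mean is finite. Part (b) shows that Sakai's bounded-gap theorem does not extend to countably many projections; see [EM] for Sakai's question about this extension.

Finally, the method gives an optimal rate with no mixing assumption.

**Theorem 6.** *Let $(e_n)_{n\ge0}$ be a strictly stationary sequence of unit vectors, and let $\sigma_j$ be the eigenvalues of $\mathbb E\,e_0\otimes e_0$. For $n\ge1$,*
$$\mathbb E\sup_{\|x\|\le1}|\langle x-x_{n-1},e_n\rangle|^2=\mathbb E\|g_n\|^2\le\sum_j\min\Big\{\frac1{n+1},\,4\sigma_j\Big\}. \tag{4}$$
*Conversely, fix $n\ge1$ and a probability vector $(\sigma_j)$ with all $\sigma_j\le\frac12$. There is an ergodic strictly stationary sequence with these eigenvalues for which every rule predicting $\langle x,e_n\rangle$ from $e_0,\dots,e_n$ and $(\langle x,e_k\rangle)_{k<n}$ has expected worst-case squared error at least one quarter of the right side of (4).*

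For independent identically distributed vectors and a fixed $x$, the rate $O(1/n)$ was recently established in [AI]. The bound (4) concerns a different quantity: the supremum over $x$ is inside the expectation, and the dependence is arbitrary.

### Idea of the proof

Running the algorithm backwards bounds $\sum_{k=1}^N\|T_{k,N}e_k\|^2$ by the effective dimension of $e_1,\dots,e_N$. Stationarity turns this sum over starting times into a sum over running times. If $\mathcal D=\{0\}$, the expected effective dimension is $o(N)$, so $T_{k,n}e_k\to0$ for every $k$. This forces convergence on the whole space. In general we first split off a subspace on which convergence follows from a Bessel inequality.

## 2. Two deterministic lemmas

In this section $(B_n)_{n\in\mathbb Z}$ is any sequence of trace-class operators with $0\le B_n\le\beta I$, and $\kappa=2-\beta\in(0,2]$.

The first lemma is a variant of the standard energy estimates for the least-mean-squares algorithm [CLW]. It is also closely related to the contractivity of the triangular matrix in [HS].

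**Lemma 7.** *Let $m<n$ and $x\in H$. Put $y_k=T_{m,k}x$ and $a^2=\sum_{k=m+1}^n\langle B_ky_{k-1},y_{k-1}\rangle$. Then*
$$a^2\le\frac{\|x\|^2}{\kappa},\qquad a^2\le\frac4{\kappa^2}\langle S_{m,n}x,x\rangle,\qquad \|x-y_n\|^2\le\frac1\kappa\langle S_{m,n}x,x\rangle. \tag{5}$$

*Proof.* Since $B_k^2\le\beta B_k$,
$$\|y_{k-1}\|^2-\|y_k\|^2\ge\kappa\langle B_ky_{k-1},y_{k-1}\rangle .$$
Summing gives the first bound. Since $y_{k-1}-y_k=B_ky_{k-1}$, we also have
$$\|y_k-x\|^2-\|y_{k-1}-x\|^2\le-\kappa\langle B_ky_{k-1},y_{k-1}\rangle+2\operatorname{Re}\langle B_ky_{k-1},x\rangle .$$
Sum over $k$ and apply Cauchy–Schwarz. With $s^2=\langle S_{m,n}x,x\rangle$ and $a,s\ge 0$, we get
$$\|y_n-x\|^2\le 2as-\kappa a^2 .$$
Hence $a\le2s/\kappa$ and $\|y_n-x\|^2\le s^2/\kappa$. ∎

Apply Lemma 7 to the reversed list $B_N,\dots,B_1$. The iterate just before $B_k$ is used is $T_{k,N}^*x$. Therefore the positive operator
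$$W_N=\sum_{k=1}^NT_{k,N}B_kT_{k,N}^*$$
satisfies $W_N\le\kappa^{-1}I\le4\kappa^{-2}I$ and $W_N\le4\kappa^{-2}S_{0,N}$.

For a positive trace-class operator $S$, put
$$\Delta(S)=\operatorname{tr}\big(S(I+S)^{-1}\big).$$
This is the effective dimension familiar from ridge regression. Let $Q$ be any orthogonal projection. Compute the trace of $QW_NQ$ in an orthonormal basis of $\operatorname{ran}Q$ consisting of eigenvectors of $QS_{0,N}Q$. The two bounds on $W_N$ and the inequality $\min\{1,s\}\le2s/(1+s)$ give
$$\sum_{k=1}^N\big\|QT_{k,N}B_k^{1/2}\big\|_{\rm HS}^2=\operatorname{tr}(QW_NQ)\le\frac8{\kappa^2}\,\Delta(QS_{0,N}Q). \tag{6}$$

We now choose $Q$. As the interval $(m,n]$ increases to $\mathbb Z$, the operators $(I+S_{m,n})^{-1}$ decrease. They therefore converge strongly to an operator $Z$ with $0\le Z\le I$. For $0<\varepsilon<1$, define the spectral projections
$$R_\varepsilon=1_{[\varepsilon,1]}(Z),\qquad Q_\varepsilon=I-R_\varepsilon .$$

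**Lemma 8.** *We have $\operatorname{ran}R_\varepsilon\subset\mathcal D$. For all $m$ and $x$, the sequence $R_\varepsilon T_{m,n}x$ converges in norm as $n\to\infty$.*

*Proof.* Write $R=R_\varepsilon$, and let $S=S_{p,q}$ for any $p<q$. Since $\varepsilon R\le Z\le(I+S)^{-1}$,
$$\|R(I+S)R\|=\|(I+S)^{1/2}R(I+S)^{1/2}\|\le\varepsilon^{-1}.$$
Hence $\sum_{k\in\mathbb Z}\langle B_kRz,Rz\rangle\le\varepsilon^{-1}\|z\|^2$ for all $z$. This proves the first claim.

Let $y_k=T_{m,k}x$, let $m\le p<q$, and let $\|z\|=1$. By Cauchy–Schwarz,
$$|\langle R(y_p-y_q),z\rangle|^2=\Big|\sum_{k=p+1}^q\langle B_ky_{k-1},Rz\rangle\Big|^2\le\frac1\varepsilon\sum_{k>p}\langle B_ky_{k-1},y_{k-1}\rangle .$$
The right side does not depend on $z$. It tends to zero as $p\to\infty$, by the first bound in (5). ∎

## 3. Proof of Theorem 1

Put $\tau=\mathbb E\operatorname{tr}B_0$. The operators $Z$ and $Q_\varepsilon$ are weakly measurable functions of $(B_n)$, since they are obtained by strong limits and Borel functional calculus. They do not change when the sequence is shifted. Conjugating all the $B_n$ by a unitary conjugates them by the same unitary. So stationarity up to isometry applies to all the traces below.

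**Step 1. The effective dimension is small.** Fix $\varepsilon$ and write $Q=Q_\varepsilon$. We claim that
$$\limsup_{N\to\infty}\frac1N\,\mathbb E\,\Delta(QS_{0,N}Q)\le\varepsilon\tau. \tag{7}$$

For $S\ge0$ and $y\in H$,
$$\langle(I+S)^{-1}y,y\rangle=\sup_{z\in H}\big(2\operatorname{Re}\langle y,z\rangle-\langle(I+S)z,z\rangle\big).$$
Take $y\in\operatorname{ran}Q$ and restrict the supremum to $z\in\operatorname{ran}Q$. This gives $Q(I+QSQ)^{-1}Q\le Q(I+S)^{-1}Q$. Hence
$$\Delta(QS_{0,N}Q)\le\sum_{k=1}^N\operatorname{tr}\big(B_kQ(I+S_{0,N})^{-1}Q\big).$$

Fix $K\ge1$. If $K\le k\le N-K$, then $S_{0,N}\ge S_{k-K,k+K}$. By stationarity, the expectation of the $k$th term is then at most
$$\delta_K=\mathbb E\operatorname{tr}\big(B_0Q(I+S_{-K,K})^{-1}Q\big).$$
There are at most $2K$ other terms, each with expectation at most $\tau$. So the left side of (7) is at most $\delta_K$. By dominated convergence,
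$$\lim_{K\to\infty}\delta_K=\mathbb E\operatorname{tr}(B_0QZQ)\le\varepsilon\tau .$$
This proves (7).

**Step 2. From starting times to running times.** For $k\le n$ put
$$F_\varepsilon(k,n)=\big\|Q_\varepsilon T_{k,n}B_k^{1/2}\big\|_{\rm HS}^2 .$$
Stationarity gives $\mathbb EF_\varepsilon(k,n)=\mathbb EF_\varepsilon(0,n-k)$. Thus (6) and (7) imply
$$\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\mathbb EF_\varepsilon(0,n)\le\frac{8\varepsilon\tau}{\kappa^2}.$$
By Fatou's lemma, for each $k$,
$$\mathbb E\liminf_{n\to\infty}F_\varepsilon(k,n)\le\liminf_{n\to\infty}\mathbb EF_\varepsilon(0,n)\le\frac{8\varepsilon\tau}{\kappa^2}.$$
From now on let $\varepsilon$ range over $\{1/2,1/3,\dots\}$. It follows that, almost surely,
$$\inf_\varepsilon\ \liminf_{n\to\infty}F_\varepsilon(k,n)=0\qquad\text{for every }k\in\mathbb Z. \tag{8}$$
Fix an outcome for which (8) holds. The rest of the proof is deterministic.

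**Step 3. Convergence on the range of $B_k$.** Let $G_k$ be the set of $x$ for which $T_{k,n}x$ converges in norm to an element of $\overline{\mathcal D}$. It is a closed subspace, because the $T_{k,n}$ are contractions. We claim that $\operatorname{ran}B_k\subset G_k$.

Let $z\in H$ and $y_n=T_{k,n}B_kz$. The norms $\|y_n\|$ are nonincreasing, and $R_\varepsilon y_n$ converges by Lemma 8. Hence
$$\|Q_\varepsilon y_n\|^2=\|y_n\|^2-\|R_\varepsilon y_n\|^2$$
converges. Put $\ell_\varepsilon=\lim_n\|Q_\varepsilon y_n\|$. Since $\|Q_\varepsilon y_n\|^2\le F_\varepsilon(k,n)\|B_k^{1/2}z\|^2$, (8) gives $\inf_\varepsilon\ell_\varepsilon=0$.

For each $\varepsilon$, the convergence of $R_\varepsilon y_n$ gives
$$\limsup_{p,q\to\infty}\|y_p-y_q\|\le2\ell_\varepsilon .$$
So $(y_n)$ converges. Its limit is at distance $\ell_\varepsilon$ from $\operatorname{ran}R_\varepsilon\subset\mathcal D$ for each $\varepsilon$, and therefore lies in $\overline{\mathcal D}$.

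**Step 4. Convergence everywhere.** For $n\ge k$,
$$T_{k-1,n}x=T_{k,n}x-T_{k,n}B_kx .$$
By Step 3, $G_{k-1}=G_k$. Thus all the $G_k$ equal one closed subspace $G$, which contains the range of every $B_k$.

The orthogonal complement of all these ranges is $\bigcap_k\ker B_k$. Its elements lie in $\mathcal D$ and are fixed by every $T_{m,n}$, so they also belong to $G$. Hence $G=H$. ∎

## 4. Stationary processes and the classification

**Proof of Corollary 2.** Extend $(B_n)$ to a two-sided strictly stationary sequence. The trace class is separable. Apply the Poincaré recurrence theorem to a countable base of its topology. It shows that, almost surely, every $B_k$ with $k\in\mathbb Z$ is the trace-norm limit of a subsequence of $(B_n)_{n\ge1}$.

Consequently, if $\langle B_nx,x\rangle\to0$ as $n\to+\infty$, then $B_kx=0$ for all $k\in\mathbb Z$. So $\mathcal D$ equals the closed subspace $M=\bigcap_{n\ge1}\ker B_n$. The operators $T_{0,n}$ fix $M$ pointwise and preserve $M^\perp$. For $x\in M^\perp$, Theorem 1 gives $\lim_nT_{0,n}x\in M\cap M^\perp=\{0\}$. ∎

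**Proof of Theorem 3.** The algorithm ignores the component of $x$ orthogonal to $H_0$. All assertions about $H_0$ depend only on the Gram matrix, so we may choose a convenient realization of the vectors.

By Kolmogorov's extension theorem, the law of the Gram matrix extends to a stationary law on positive semidefinite matrices indexed by $\mathbb Z$. The Gram–Schmidt procedure realizes such a matrix measurably as the Gram matrix of vectors $(e_n)_{n\in\mathbb Z}$ in the first summand of $\ell^2\oplus\ell^2$. Two sequences in this summand with the same Gram matrix differ by a unitary of $\ell^2\oplus\ell^2$. Hence $B_n=e_n\otimes e_n$ is stationary up to isometry, and Theorem 1 gives (a).

Let $\Pi_m$ be the orthogonal projection onto $H_m$. For $x\in H_0$, the limit $r=\lim_n(x-x_n)$ lies in $H_0\cap\overline{\mathcal D}$. Since $\Pi_0\mathcal D\subset\mathcal D_+$, we get $r\in\overline{\mathcal D_+}$.

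*Sufficiency in (b).* Suppose $e_m$ is terminal. We have $x-x_m\perp e_m$, and all later increments are orthogonal to $e_m$. So $r$ is orthogonal to every terminal vector. If $\mathcal D_+$ lies in their closed span, then $r=0$.

*Necessity in (b).* Suppose the sequence is almost surely effective in $H_0$. By stationarity, almost surely every tail $(e_n)_{n\ge m}$ is effective in $H_m$. This means that $P_n\cdots P_m\to I-\Pi_m$ strongly. Hence
$$I-\Pi_m=(I-\Pi_{m+1})P_m .$$
For $v\in H_m\ominus H_{m+1}$ we obtain
$$0=\langle(I-\Pi_m)v,v\rangle=\langle P_mv,v\rangle=\|P_mv\|^2,$$
so $v$ is a multiple of $e_m$. Thus either $H_m=H_{m+1}$, or $e_m$ is terminal and spans $H_m\ominus H_{m+1}$.

Now let $x\in\mathcal D_+$. The third bound in (5), with $\kappa=1$, gives
$$\|\Pi_mx\|^2\le\sum_{n\ge m}|\langle x,e_n\rangle|^2\longrightarrow0 .$$
Therefore $x=\sum_{m\ge0}(\Pi_m-\Pi_{m+1})x$ lies in the closed span of the terminal vectors. ∎

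## 5. Fourier series

The order (2) comes from the standard orbit equivalence between the dyadic odometers of $\mathbb Z$ and $\mathbb Z^d$. We check the properties we need.

Suppose the digits of a 2-adic integer $\xi$ are not eventually constant. Then, as $n$ runs through $\mathbb Z$, $\xi+n$ runs exactly once through the digit sequences that differ from $\xi$ in finitely many places.

Almost surely this applies to $\omega$ and to each of its $d$ digit subsequences $(\omega_{di+r})_{i\ge0}$. Changing finitely many digits of $\omega$ is the same as changing finitely many digits in each subsequence. So the sums (2) are finite, and $n\mapsto\lambda_n$ is a bijection $\mathbb Z\to\mathbb Z^d$. Formula (2) also gives
$$\lambda_{n+1}(\omega)=\lambda_1(\omega)+\lambda_n(\omega+1). \tag{9}$$

**Proof of Theorem 4.** By (9), $e_{n+1}(\omega)=U_\omega e_n(\omega+1)$ for all $n$, where $U_\omega$ is the unitary operator of multiplication by $e_1(\omega)$ on $L^2(\mu)$. The map $\omega\mapsto\omega+1$ preserves the law of $\omega$, which is Haar measure. So $B_n=e_n\otimes e_n$ is stationary up to isometry.

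By Theorem 1 and (1), almost surely the series converges for every $f$, and its sum differs from $f$ by an element of $\overline{\mathcal D}$.

The two-sided sequence $(\lambda_n)$ exhausts $\mathbb Z^d$. Hence $h\in\mathcal D$ if and only if the measure $h\,d\mu$ has square-summable Fourier coefficients. By the Riesz–Fischer theorem and uniqueness of Fourier coefficients, such a measure is absolutely continuous. Thus $h=0$ almost everywhere with respect to $\mu_s$, and the same holds for every $h\in\overline{\mathcal D}$. This proves the first assertion. For singular $\mu$, (3) then follows from (1).

Conversely, suppose (3) holds almost surely. By stationarity, almost surely $T_{m,n}\to0$ strongly for every $m$. For $h\in\mathcal D$, the third bound in (5) gives
$$\|h\|^2\le\sum_{n>m}|\langle h,e_n\rangle|^2\qquad\text{for every }m,$$
so $h=0$.

Write $d\mu=w\,dt+d\mu_s$. If $w$ is not almost everywhere zero, choose a set $A$ of positive Lebesgue measure with $\mu_s(A)=0$ on which $w$ is positive and bounded. Then $1_A$ is a nonzero element of $\mathcal D$, a contradiction. ∎

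**Singular measures on $\mathbb R^d$.** Compact support is not needed. Let the probability measure $\mu$ be carried by a Lebesgue-null Borel set $E\subset\mathbb R^d$. Fubini's theorem gives $\mu(E+t)=0$ for almost every $t$. So for almost every invertible matrix $A$, we have $\mu(E+Ak)=0$ for all $k\in\mathbb Z^d\setminus\{0\}$.

The map $t\mapsto A^{-1}t \bmod\mathbb Z^d$ is then injective on $E\setminus\bigcup_{k\ne0}(E+Ak)$, which has full $\mu$-measure. It sends $\mu$ to a singular measure on $\mathbb T^d$. Thus (3) holds almost surely in $L^2(\mu)$, with frequencies $(A^{-1})^{\mathsf T}\lambda_n$.

**Amenable groups.** Let $\Gamma$ be a countably infinite amenable group. By the Ornstein–Weiss theorem [OW], a free ergodic measure-preserving action of $\Gamma$ on a standard probability space has, almost everywhere, the same orbits as a single invertible measure-preserving map $\theta$.

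Fix such an action and define $\gamma_n$ by $\theta^n\omega=\gamma_n(\omega)^{-1}\omega$. Then $(\gamma_n)_{n\in\mathbb Z}$ enumerates $\Gamma$, and $\gamma_{n+1}(\omega)=\gamma_1(\omega)\gamma_n(\theta\omega)$.

Let $\pi$ be a unitary representation of $\Gamma$ on $H$ and let $e$ be a unit vector. Suppose that $\langle x,\pi(\cdot)e\rangle\notin\ell^2(\Gamma)$ for every $x\ne0$. Theorem 1 shows, exactly as above, that $(\pi(\gamma_n)e)_{n\ge0}$ is almost surely effective in $H$. In particular, the analogue of (3) holds for singular measures on every infinite compact metrizable abelian group.

## 6. Proof of Theorem 5

We use slow rotation by projections, a device also used in [Pa, KMü]. Let $E$ be a finite-dimensional subspace, let $J:E\to E^\perp$ be an isometry, and let $j\ge1$. For $\ell=1,\dots,2^j$, put $t_\ell=\pi\ell/2^{j+1}$. Let $C_\ell$ be the orthogonal projection onto
$$\{-\sin(t_\ell)v+\cos(t_\ell)Jv:\ v\in E\}.$$
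Call $(C_1,\dots,C_{2^j})$ the *rotation list of order $j$* for $(E,J)$. Each $C_\ell$ has rank $\dim E$ and vanishes on $(E\oplus JE)^\perp$.

On $E\oplus JE$, the operator $I-C_\ell$ projects onto $\{\cos(t_\ell)v+\sin(t_\ell)Jv: v\in E\}$. Hence
$$(I-C_{2^j})\cdots(I-C_1)v=\alpha_jJv\quad(v\in E),\qquad \alpha_j=\big(\cos(\pi/2^{j+1})\big)^{2^j}.$$
Since $-\log\alpha_j=O(2^{-j})$, we have $\prod_j\alpha_j>0$.

### Part (a)

*Parameters.* We choose pairwise disjoint finite sets $I_j$ of positive integers, and numbers $p_1\ge p_2\ge\dots>0$. Put
$$m_{j,r}=\Big\lfloor\frac{\rho(r)}{2^jp_j}\Big\rfloor\quad(r\in I_j),\qquad d_j=\sum_{r\in I_j}r\,m_{j,r}.$$
As $p_j\to0$, the product $p_jd_j$ tends to $2^{-j}\sum_{r\in I_j}r\rho(r)$. Because $\rho$ has infinite mean, this limit can be made arbitrarily large by the choice of $I_j$. So we can arrange inductively that
$$d_1\ge1,\qquad p_{j+1}d_{j+1}\ge2^{j+1}p_jd_j .$$
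Then $d_{j+1}\ge d_j$. The integer $N_j=\lfloor d_{j+1}/d_j\rfloor$ is therefore at least $d_{j+1}/(2d_j)$, and
$$\frac{p_j/N_j}{p_{j+1}}\le2^{-j}. \tag{10}$$

*Words.* Let $H=K_0\oplus K_1\oplus K_2\oplus\cdots$, where $K_0$ is infinite-dimensional and $\dim K_j=d_j$ for $j\ge1$. For $j\ge1$, choose isometries $J_{j,i}:K_j\to K_{j+1}$, $1\le i\le N_j$, with mutually orthogonal ranges. Split $K_j$ into orthogonal pieces, with $m_{j,r}$ pieces of dimension $r$ for each $r\in I_j$.

Let the word $w_{j,i}$ be the concatenation, over these pieces $E$, of the rotation lists of order $j$ for $(E,J_{j,i}|_E)$. Applying $I-C$ for its successive letters $C$ sends each $v\in K_j$ to $\alpha_jJ_{j,i}v$. It fixes every vector orthogonal to $K_j\oplus J_{j,i}K_j$.

Give $w_{j,i}$ the weight $p_j/N_j$, and give each letter the weight of its word. For $r\in I_j$, the letters of rank $r$ have total weight $2^jp_jm_{j,r}\le\rho(r)$.

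For each $r\ge0$, add a one-letter word consisting of a rank-$r$ projection with range in $K_0$. Choose its weight so that the total weight of letters of rank $r$ becomes exactly $\rho(r)$. Discard words of weight zero.

*The process.* Consider the Markov chain whose states are pairs (word, position in the word). It reads a word to its end and then picks a new word independently, with probability proportional to weight. The chain is irreducible, and the weights of the letters form a stationary probability distribution.

Start the chain in this distribution, and let $B_n$ be the letter read at time $n$. Then $(B_n)$ is strictly stationary and ergodic, and $\operatorname{rank}B_n$ has law $\rho$.

*Divergence.* Condition on the event, of positive probability, that a word starts at time 1. Follow a unit vector $x\in K_1$. It is unchanged until some word $w_{1,i}$ occurs, which happens almost surely.

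Suppose the vector has just been moved into $J_{j,i}K_j$. The only words that can now change it are $w_{j,i}$ itself and the words $w_{j+1,i'}$. By (10), one of the latter comes first with conditional probability at least $1-2^{-j}$. In that case the vector moves into $J_{j+1,i'}K_{j+1}$, and its norm is multiplied by $\alpha_{j+1}$.

So, with conditional probability at least $\prod_{j\ge1}(1-2^{-j})>0$, the orbit visits every $K_j$, $j\ge1$, with norm at least $\prod_j\alpha_j>0$. The $K_j$ are mutually orthogonal, so this orbit does not converge.

Let $\Omega_m$ be the event that $T_{m,n}$ converges strongly as $n\to\infty$. We have shown that $\mathbb P(\Omega_0)<1$. The event $\Omega_1$ is the shift of $\Omega_0$ and is contained in it. So $\Omega_0$ is invariant up to a null set, and ergodicity gives $\mathbb P(\Omega_0)=0$. ∎

### Part (b)

Let $(u_j)_{j\ge1}$ be an orthonormal basis. Let block $j$ be the rotation list of order $j$ for $E=\operatorname{span}\{u_j\}$ and $Ju_j=u_{j+1}$. List the letters of blocks $1,2,\dots$ in order, as $f_1\otimes f_1,f_2\otimes f_2,\dots$. The last vector of block $j$ is $-u_j$, so the unit vectors $f_k$ are linearly dense.

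Let $k^+$ be the last index of the block that follows the block containing $k$. Choose increasing powers of two $q_k$ with $q_k>2k^+$ and $\sum_k1/q_k\le1/2$.

Fill the positions $1,2,\dots$ inductively. At stage $k$, let $n_k$ be the first empty position, and put $f_k$ at positions $n_k,n_k+q_k,n_k+2q_k,\dots$. These positions are all empty, because for each $i<k$ we have $q_i\mid q_k$ and $n_k\not\equiv n_i\pmod{q_i}$. The $n_k$ increase, and every position is eventually filled.

Before stage $k$, at most $\sum_{i<k}(1+2k/q_i)<2k$ of the first $2k$ positions are occupied. Hence $n_k\le2k$, and so $n_k+q_k>n_{k^+}$. Thus no vector of block $j$ is repeated until all vectors of block $j+1$ have appeared.

Start with the residual $u_1$. By induction on time, every repeated occurrence acts trivially. Indeed, when a vector of block $j$ is repeated, the residual already lies in $\operatorname{span}\{u_i:i\ge j+2\}$, which is orthogonal to that vector.

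The residual therefore passes through $\alpha_1\cdots\alpha_j\,u_{j+1}$ for every $j$, and does not converge in norm. ∎

## 7. Proof of Theorem 6

The equality in (4) follows from $\langle x-x_{n-1},e_n\rangle=\langle x,g_n\rangle$. Lemma 7 with $\kappa=1$ gives
$$\sum_{k=0}^n|\langle x,g_k\rangle|^2\le\min\Big\{\|x\|^2,\ 4\sum_{k=0}^n|\langle x,e_k\rangle|^2\Big\}.$$
Take expectations, and sum as $x$ runs through an orthonormal eigenbasis of $\mathbb E\,e_0\otimes e_0$. This gives
$$\sum_{k=0}^n\mathbb E\|g_k\|^2\le\sum_j\min\{1,\,4(n+1)\sigma_j\}.$$
By stationarity,
$$\mathbb E\|g_{k+1}\|^2\le\mathbb E\|P_1\cdots P_ke_{k+1}\|^2=\mathbb E\|g_k\|^2 .$$
So $\mathbb E\|g_n\|^2$ is the smallest of the $n+1$ terms, and (4) follows.

For the lower bound, let $(u_j)$ be orthonormal, and partition $\mathbb T$ into arcs $A_j=[a_j,a_j+\sigma_j)$. Choose an irrational $\alpha\in\big(\frac1{2n+2},\frac1{2n}\big)$, and let $\xi$ be uniform on $\mathbb T$. Put $e_k=u_j$ when $\xi+k\alpha\in A_j$. This sequence is strictly stationary and ergodic, and has the required eigenvalues.

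Suppose that $\xi+n\alpha\in[a_j,a_j+\min\{\alpha,\sigma_j\})$. Then the points $\xi+k\alpha$ with $0\le k<n$ lie in $(a_j-\frac12,a_j)$. This arc is disjoint from $A_j$, because $\sigma_j\le\frac12$. Hence $e_n$ is orthogonal to $e_0,\dots,e_{n-1}$ with probability at least
$$\sum_j\min\{\alpha,\sigma_j\}\ge\frac14\sum_j\min\Big\{\frac1{n+1},\,4\sigma_j\Big\}.$$
On this event, $x=e_n$ and $x=-e_n$ produce the same data. Every prediction rule then has worst-case squared error at least 1. ∎

## References

[AI] *How AI settled the complexity of the oldest SGD algorithm*, arXiv:2606.29593.

[BA] R. R. Bitmead and B. D. O. Anderson, *Lyapunov techniques for the exponential stability of linear difference equations with random coefficients*, IEEE Trans. Automat. Control 25 (1980), 782–787.

[BHJ] C. Berner, J. E. Herr and P. E. T. Jorgensen, *Frame properties of effective stationary sequences*, arXiv:2611.03358.

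[BHJW] C. Berner, J. E. Herr, P. E. T. Jorgensen and E. S. Weber, *Fourier series for singular measures in higher dimensions*, arXiv:2402.15950.

[CLW] N. Cesa-Bianchi, P. M. Long and M. K. Warmuth, *Worst-case quadratic loss bounds for prediction using linear functions and gradient descent*, IEEE Trans. Neural Networks 7 (1996), 604–619.

[EM] R. Eskandari and M. S. Moslehian, *Convergence of random products of projections under infinite-periodic selections*, arXiv:2609.13957.

[Ha] I. Halperin, *The product of projection operators*, Acta Sci. Math. (Szeged) 23 (1962), 96–99.

[HJW] J. E. Herr, P. E. T. Jorgensen and E. S. Weber, *Fourier series for fractals in two dimensions*, 2022.

[HS] R. Haller and R. Szwarc, *Kaczmarz algorithm in Hilbert space*, Studia Math. 169 (2005), 123–132.

[HW] J. E. Herr and E. S. Weber, *Fourier series for singular measures*, Axioms 6 (2017), article 7.

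[KM] S. Kwapień and J. Mycielski, *On the Kaczmarz algorithm of approximation in infinite-dimensional spaces*, Studia Math. 148 (2001), 75–86; erratum, 176 (2006), 93.

[KMü] E. Kopecká and V. Müller, *A product of three projections*, Studia Math. 223 (2014), 175–186.

[OW] D. S. Ornstein and B. Weiss, *Ergodic theory of amenable group actions. I: The Rohlin lemma*, Bull. Amer. Math. Soc. (N.S.) 2 (1980), 161–164.

[Pa] A. Paszkiewicz, *The Amemiya–Ando conjecture falls*, arXiv:1203.3354.

[Po] A. Poltoratski, *Boundary behavior of pseudocontinuable functions*, Algebra i Analiz 5 (1993), 189–210.

[Sa] M. Sakai, *Strong convergence of infinite products of orthogonal projections in Hilbert space*, Appl. Anal. 59 (1995), 109–120.

[Sz] R. Szwarc, *Kaczmarz algorithm in Hilbert space and tight frames*, arXiv:math/0509236.
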